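\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\poly}{poly}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\begin{document}
\title{Polychromatic colorings of $r$-regular subgraphs of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many colors can be used on the edges of $K_n$ if every $r$-regular subgraph on $n-q$ vertices must contain all of them? Goldwasser and Hansen obtained exact results for degrees $1$ and $2$, and conjectured the form of an optimal coloring for every $r$, both for all such subgraphs and for the connected ones. We prove their conjectures, and so determine both numbers exactly, for all $r$, all $q$ and all $n\geq 32(q+r)$. We also show that the conjectures are false in the full range of $n$ for which they were stated.
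\end{abstract}

\maketitle

\section{Introduction}

Let $\sH$ be a family of subgraphs of a graph $G$. An edge-coloring of $G$ is \emph{$\sH$-polychromatic} when each color appears on each member of $\sH$, and $\poly_\sH(G)$ denotes the greatest number of colors such a coloring can have. This parameter was studied for subcubes of the hypercube by Alon, Krech and Szab\'o \cite{AKS} and by Offner \cite{Offner}.

For $G=K_n$, Axenovich \emph{et al.} \cite{Ax} found the exact value for perfect matchings, and the value up to an additive constant for $2$-factors and Hamiltonian cycles. Goldwasser and Hansen \cite{GH} (see also \cite{Hansen}) removed the additive constant and allowed $q$ vertices to be omitted. Their exact results cover matchings on $n-q$ vertices, cycles of length $n-q$, and $2$-regular subgraphs on at least $n-q$ vertices. They went on to construct colorings for $r$-regular subgraphs on exactly $n-q$ vertices, and conjectured that these are optimal \cite[Conjectures 11.2 and 11.3]{GH}. We know of no earlier exact result for $r\geq3$.

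Here we prove these conjectures for all $n\geq 32(q+r)$ and disprove them for certain smaller $n$. The proofs in \cite{Ax,GH} recolor an optimal coloring until it is ordered. We keep their exchange of two edges, but use it to assign a set of vertices to each color. A bipartite degree problem then shows that the sizes of these sets must grow geometrically.

The results are stated in Section \ref{sec:main}, and Section \ref{sec:def} contains definitions and the classical theorems we use. Section \ref{sec:lemmas} has the lemmas about a single color, and Section \ref{sec:colorings} describes the optimal colorings. The upper bounds are proved in Section \ref{sec:proofs} and the counterexamples are given in Section \ref{sec:small}. Section \ref{sec:ramsey} draws a consequence for Ramsey numbers, and Section \ref{sec:conj} says what remains open.

\section{Main Results}\label{sec:main}

Throughout, $q\geq0$, $n-q\geq r+1$, and $r(n-q)$ is even. As in \cite{GH}, $\sR(n,r,q)$ is the family of $r$-regular subgraphs of $K_n$ with exactly $n-q$ vertices, and $\sC(n,r,q)$ consists of its connected members. Put
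\[
k=\floor{\frac{2r-2}{q+1}}+1,\qquad z=k(q+1),\qquad\text{so that}\quad 2r-1\leq z\leq 2r-1+q.
\]

\begin{theorem}\label{thm:R}
If $r\geq2$ and $n\geq32(q+r)$, then
\[
\poly_{\sR(n,r,q)}(K_n)=k+\floor{\log_2\frac{n+q+1}{z+q+1}}.
\]
\end{theorem}

\begin{theorem}\label{thm:C}
If $r\geq3$ and $n\geq32(q+r)$, then
\[
\poly_{\sC(n,r,q)}(K_n)=k+\floor{\log_2\frac{n+q-1}{z+q}}.
\]
The same formula holds for the family of $2$-edge-connected members of $\sC(n,r,q)$.
\end{theorem}

The first formula for $r=1$ and the second for $r=2$ are in \cite{GH}. Both values are attained by the colorings of Goldwasser and Hansen, which are called \emph{quasi-simply-ordered} if $q\leq2r-3$ and \emph{simply-ordered} if $q\geq2r-2$ (see Section \ref{sec:colorings}). Their Conjectures 11.2 and 11.3 assert, respectively, that there are optimal colorings of these two kinds. (The sentence on $\sC$ in Conjecture 11.3 omits the words ``optimal simply-ordered'', which the context supplies.) The first is stated for $n\geq z$, and the second for $n\geq q+r+1$ with exceptions only when $r=2$. Neither holds in that generality.

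\begin{theorem}\label{thm:small}
Let $r\geq3$.
\begin{enumerate}[label=(\alph*)]
\item If $q=r-1$ and $n=z=2r$, then both polychromatic numbers equal $2r-1$, while a quasi-simply-ordered coloring has two colors.
\item If $q=2r-2$ and $n=3r-1$, then neither family has an optimal coloring that is simply-ordered.
\item If $r$ is even, $q\geq2r-2$ and $n=3q+1$, then no optimal $\sC(n,r,q)$-polychromatic coloring is simply-ordered.
\end{enumerate}
\end{theorem}

By (c), the constant $32$ in Theorem \ref{thm:C} cannot be replaced by a number less than $3$. Our last result shows that the associated Ramsey numbers are eventually independent of $r$. The second value below is the one found for cycles in \cite{GH}.

\begin{theorem}\label{thm:ramsey}
Let $r\geq3$, $t\geq6$ and $s\geq2^{t+1}r$, with $rs$ even. The least $n$ such that every $t$-coloring of $E(K_n)$ has an $r$-regular subgraph on $s$ vertices missing a color is $s+\floor{\frac{s-1}{2^t-2}}$. If the subgraph must be connected, the least such $n$ is $s+\floor{\frac{s-2}{2^t-2}+\frac12}$.
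\end{theorem}

\section{Definitions}\label{sec:def}

Put $\ell=n-q$. We prove Theorems \ref{thm:R} and \ref{thm:C} together, using a parameter $\eps$.
\begin{itemize}
\item If $\eps=1$, then $r\geq2$, and a graph is \emph{admissible} if it is $r$-regular with $\ell$ vertices.
\item If $\eps=0$, then $r\geq3$, and an admissible graph must also be $2$-edge-connected.
\end{itemize}
A \emph{factor} is a spanning subgraph. Define $N_k=z$ and $N_j=2N_{j-1}+q+\eps$ for $j>k$, so that
\[
N_j=2^{j-k}(z+q+\eps)-q-\eps.
\]
The formula in each of the two theorems gives the largest $m$ with $n\geq N_m+1-\eps$.

Let $\Gamma$ be a bipartite graph with sides $Y$ and $K$. We write $\widehat\Gamma$ for the graph obtained by adding all edges within $K$. We call $\Gamma$ \emph{dense} if $|Y|+|K|=\ell$ and each vertex of $K$ has at most $\frac{\ell+1}2-r$ non-neighbors in $Y$.

A \emph{$\rho$-attachment} of $\Gamma$ is a factor with all degrees equal to $\rho$ on $Y$ and at most $\rho$ on $K$. An \emph{attachment} is an $r$-attachment, and a vertex is \emph{full} in it if it has degree $r$. A component of an attachment is \emph{closed} if all its vertices are full or, equivalently, if it has equally many vertices in $Y$ and in $K$. If $\eps=1$, every attachment is \emph{good}. If $\eps=0$, an attachment is \emph{good} when it is connected or has no closed component.

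Comparing the degree sums of the two sides modulo $r$ shows that
\begin{equation}\label{eq:mod}
\text{no bipartite graph has one vertex of degree $r-1$ and all others of degree $r$.}
\end{equation}
Thus a closed component has no bridge, which gives the following.

\begin{obs}\label{obs:merge}
Let $vx'$ be an edge of a closed component $C$ of an attachment $F$, with $v\in Y$, and let $x\notin V(C)$ be adjacent to $v$ in $\Gamma$. If $x$ is not full, we may replace $vx'$ by $vx$. If $x$ has an $F$-neighbor $w$ adjacent to $x'$ in $\Gamma$, we may replace $vx',wx$ by $vx,wx'$. Either change merges $C$ with the component of $x$ and gives an attachment with fewer closed components.
\end{obs}

We use four known results.
\begin{enumerate}[label=(K\arabic*)]
\item\label{flow} (Max-flow min-cut \cite{FF}.) Given nonnegative integers $b(v)$ for $v\in Y$, the graph $\Gamma$ has a factor with degrees $b(v)$ on $Y$ and at most $\rho$ on $K$ if and only if $\rho|S|+e(A,K\setminus S)\geq\sum_{v\in A}b(v)$ for all $A\subseteq Y$ and $S\subseteq K$.
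\item\label{EG} (Erd\H{o}s and Gallai \cite{EG}.) Integers $c_1\geq\dots\geq c_p\geq0$ with even sum are the degrees of a graph if $\sum_{i\leq t}c_i\leq t(t-1)+\sum_{i>t}\min(c_i,t)$ for all $t\le p$.
\item\label{chv} (Chv\'atal \cite{Chv}.) For a non-Hamiltonian graph on $\ell\geq3$ vertices there is a positive integer $a<\ell/2$ such that at least $a$ vertices have degree at most $a$, and at most $a$ vertices have degree at least $\ell-a$.
\item\label{kano} Each edge of a $2$-edge-connected $r$-regular graph lies in a $2$-factor. For even $r$ this follows from Petersen's $2$-factorization theorem. For odd $r$ it is due to Kano \cite{Kano}; see also \cite[Section 2]{CF}.
\end{enumerate}

If $\Gamma$ has no $\rho$-attachment, then \ref{flow} gives $A\subseteq Y$ and $S\subseteq K$ with
\begin{equation}\label{eq:hall}
\rho|S|+e(A,K\setminus S)\leq\rho|A|-1.
\end{equation}
In particular $|S|<|A|$. We may assume that each vertex of $A$ has at most $\rho-1$ neighbors outside $S$, since deleting any other vertex from $A$ preserves \eqref{eq:hall}.

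\section{Attachment Lemmas}\label{sec:lemmas}

For $\eps=1$ the first lemma is the closure theorem of Bondy and Chv\'atal \cite{BC} for $r$-factors. Its proof uses the exchange called a twist in \cite{GH}.

\begin{lem}\label{lem:closure}
Let $u,v$ be non-adjacent vertices of a graph $G$ on $\ell$ vertices. If $G+uv$ has an admissible factor and $G$ does not, then $d_G(u)+d_G(v)\leq\ell+2r-4$.
\end{lem}

\begin{proof}
Let $H$ be the factor, so $uv\in E(H)$. Choose a permutation $\pi$ of the vertices with $\pi(u)=v$ and $w\pi(w)\in E(H)$ for all $w$. If $\eps=1$, it comes from a decomposition of the bipartite double cover of $H$ into perfect matchings. If $\eps=0$, obtain it by orienting the cycles of a $2$-factor through $uv$, using \ref{kano}.

Let $A=N_G(u)\setminus N_H(u)$ and $B=N_G(v)\setminus N_H(v)$. Suppose $w\in A$ and $y=\pi(w)\in B$. Replacing $uv,wy$ by $uw,vy$ gives an $r$-factor of $G$. The number of edges leaving a set $U\ni u$ decreases only if $w\in U$ and $v,y\notin U$, and then it decreases by two. If $\eps=0$, the oriented $2$-factor leaves such a set at least twice and enters it equally often, so the cut had at least four edges. The new factor is therefore admissible, a contradiction.

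So $\pi(A)$ and $B$ are disjoint. Neither contains $u$ or $v$, and hence $d_G(u)+d_G(v)-2(r-1)=|A|+|B|\leq\ell-2$.
\end{proof}

\begin{lem}\label{lem:extend}
If $\Gamma$ is dense and has a good attachment, then $\widehat\Gamma$ has an admissible factor.
\end{lem}

\begin{proof}
For a good attachment $F$ and $u\in K$, put $c(u)=r-d_F(u)$. Choose $F$ to minimize $\sum c(u)^2$. With $j=|K|-|Y|$ we have $\sum c(u)=rj$, which is even because $r\ell$ is. We first show that some graph $J$ on $K$ has degrees $c(u)$.

Let $\Delta=c(u)$ be the largest value. The claim is clear if $\Delta\leq1$, so let $\Delta\geq2$. If $rj\geq\Delta(\Delta+1)$, then \ref{EG} applies. Indeed, its right side is at least $t(t-1)\geq t\Delta$ for $t>\Delta$, and for $t\leq\Delta$ it is at least
\[
t(t-1)+\frac t\Delta\bigl(\Delta(\Delta+1)-t\Delta\bigr)=t\Delta.
\]
Suppose $rj<\Delta(\Delta+1)$, so $j\leq\Delta$. As $\Gamma$ is dense, $u$ has at least $r-\frac{j+1}2>r-\Delta$ neighbors in $Y$. One of them, $v$, is not its neighbor in $F$. Each $F$-neighbor $x$ of $v$ has $c(x)\geq\Delta-1$. Otherwise replacing $vx$ by $vu$ would lower the sum of squares, and would create no closed component since neither $u$ nor $x$ would be full. Thus $rj\geq\Delta+r(\Delta-1)$, which forces $j=\Delta$ and then $\Delta=r$. Now $r$ is even, and the positive values of $c$ are one $r$ and $r$ copies of $r-1$. These are the degrees of $K_{r+1}$ with $r/2$ disjoint edges removed.

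So $J$ exists, and $H=F\cup J$ is an $r$-factor. This suffices if $\eps=1$. If $\eps=0$ and $F$ has a closed component, then $F$ is connected and is itself admissible. Otherwise call the components left after deleting all bridges of $H$ its \emph{pieces}, and choose $J$ so that there are as few pieces as possible.

If there is more than one piece, there are two, $D_1$ and $D_2$, each incident with at most one bridge. Each contains an edge of $J$, for otherwise \eqref{eq:mod} would make it a closed component of $F$. Take edges $a_ib_i$ of $J$ in $D_i$. At most one edge joins $D_1$ to $D_2$, so we may label them with $a_1a_2,b_1b_2\notin E(H)$. Replace $a_1b_1,a_2b_2$ in $J$ by $a_1a_2,b_1b_2$. Each deleted edge is now replaced by a path through the other piece, so $D_1\cup D_2$ induces a $2$-edge-connected graph. The other pieces are untouched, so the number of pieces has dropped, a contradiction.
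\end{proof}

The next two lemmas describe graphs with no good attachment. The first uses the operation of Kelmans \cite{Kel}, applied within $K$ so that the degrees on $Y$ do not change. Liu, Ning and Wang \cite{LNW} apply it in this way to non-Hamiltonian graphs. Put $\gamma=2\eps/(r+1)$.

\begin{lem}\label{lem:average}
Suppose $\Gamma$ has no good attachment and all degrees on $Y$ are at least $r$. Then some $A\subseteq Y$ with $|A|\geq r+\eps$ has average degree at most $|A|-\gamma$.
\end{lem}

\begin{proof}
First suppose there is no attachment at all. Take $A,S$ as in \eqref{eq:hall} with $\rho=r$, and let $a=|A|$. Then
\[
ra\leq\sum_{v\in A}d(v)\leq(a-r)|S|+ra-1.
\]
So $a\geq r+1$. Since $|S|\leq a-1$, the average degree is at most $a-1+\frac{r-1}a\leq a-\frac2{r+1}$. This settles the case $\eps=1$.

Let $\eps=0$, so every attachment of $\Gamma$ has a closed component. For $x,y\in K$, form $\Gamma'$ by giving $x$ the neighborhood $N(x)\cup N(y)$ and $y$ the neighborhood $N(x)\cap N(y)$. We claim that every attachment of $\Gamma'$ also has a closed component.

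Suppose $F$ is one that does not. Join a new vertex $\omega$ to each $u\in K$ by $r-d_F(u)$ parallel edges, obtaining a connected multigraph. Disregard the edges from $x$ and $y$ to their common $F$-neighbors, and pair the remaining edges at $x$ with the remaining edges at $y$. If there is no common $F$-neighbor, let the two end edges of some $x$--$y$ path form one of the pairs. Whenever a pair $xv,yw$ has $v\in Y$ and $xv\notin E(\Gamma)$, replace it by $yv,xw$. All degrees are preserved, and the edges not at $\omega$ now form an attachment of $\Gamma$. There is still an $x$--$y$ path, and the multigraph obtained by identifying $x$ with $y$ is unchanged. So the new multigraph is connected, and the attachment has no closed component. This contradiction proves the claim.

The operation preserves the degrees on $Y$, and it increases $\sum_{u\in K}d(u)^2$ if $N(x)$ and $N(y)$ are incomparable. We may therefore assume that the neighborhoods of the vertices of $K$ form a chain, and then so do those of the vertices of $Y$. By the first paragraph we may also assume there is an attachment. Choose one, $F$, with the fewest closed components. Let $C$ be a closed component, let $v$ have the largest $\Gamma$-degree in $V(C)\cap Y$, and let $vx'\in E(C)$.

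By Observation \ref{obs:merge}, each $x\in N(v)\setminus V(C)$ is full, and its $F$-neighbors are not adjacent to $x'$. By the chain condition they have smaller degree than $v$. Thus every vertex of $N(v)$ is full, and the set $A$ of their $F$-neighbors has all degrees at most $d(v)$. Counting edges of $F$ gives $|A|\geq d(v)\geq r$.
\end{proof}

\begin{lem}\label{lem:barrier}
Suppose $\Gamma$ is dense and has no good attachment. Then there is a set $A\subseteq Y$ of size $a\geq1$ such that
\begin{enumerate}[label=(\alph*)]
\item every vertex of $A$ has degree at most $a+r-2$;
\item the set $X$ of vertices of $K$ with at most $a-r$ non-neighbors in $Y$ satisfies $|X|\leq a-\eps$ and $|X|<\ell/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\eps=0$ and $\widehat\Gamma$ is not Hamiltonian. Take $a$ from \ref{chv}, and let $A$ consist of $a$ vertices of degree at most $a$ in $\widehat\Gamma$. Vertices of $K$ have degree at least $\ell/2$ in $\widehat\Gamma$, so $A\subseteq Y$. Vertices of $X$ have degree at least $\ell-a$, so $|X|\leq a<\ell/2$.

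If $\eps=0$ and $\widehat\Gamma$ has a Hamiltonian cycle, let $P$ be the set of its edges in $\Gamma$, and let $\rho=r-2$. A $\rho$-attachment of $\Gamma-P$ would combine with $P$ to give an attachment of $\Gamma$. A closed component of this attachment has equally many vertices on the two sides, so no edge of the cycle leaves it, and it contains every vertex. The attachment would thus be good. Hence $\Gamma-P$ has no $\rho$-attachment. If $\eps=1$, the same holds with $P=\emptyset$ and $\rho=r$.

Take $A,S$ as in \eqref{eq:hall} for $\Gamma-P$. Each vertex of $A$ has $\Gamma$-degree at most $|S|+(\rho-1)+(r-\rho)\leq a+r-2$. Each vertex of $X$ has at least $r$ neighbors in $A$, and at least $\rho$ of them in $\Gamma-P$, so it contributes at least $\rho$ to the left side of \eqref{eq:hall}. Therefore $|X|<a$. As $|X|+a\leq\ell$, also $|X|<\ell/2$.
\end{proof}

The last lemma of this section shows that a few missing edges make no difference.

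\begin{lem}\label{lem:rewire}
Let $Z\subseteq K$ with $|Z|=z$, and form $\Gamma^+$ from $\Gamma$ by adding all missing edges between $Z$ and $Y$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item each vertex of $Z$ meets at most $r-1$ added edges;
\item each vertex of $Y$ meets fewer than $z/2$ added edges;
\item each set of at most $2r-2$ vertices of $Y$ meets at most $z(r-1)/2$ added edges.
\end{enumerate}
If $\Gamma^+$ has a good attachment, so does $\Gamma$.
\end{lem}

\begin{proof}
Let $F^+$ be a good attachment of $\Gamma^+$, and let $b(v)$ be the number of $F^+$-neighbors of $v\in Y$ in $Z$. We first find an attachment of $\Gamma$ which differs from $F^+$ only in edges meeting $Z$. By \ref{flow}, we need
\[
r(z-p)+e_\Gamma(A,U)\geq\sum_{v\in A}b(v)
\]
for all $A\subseteq Y$ and $U\subseteq Z$, where $a=|A|$ and $p=|U|$. The right side is at most $r\min(a,z)$. If $a\geq2r-1$, then $e_\Gamma(A,U)\geq rp$ by (a), as required. If $a\leq2r-2$, it suffices that the number of added edges between $A$ and $U$ be at most
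\[
\Phi=ap+r(z-p)-ra=(a-r)(p-r)+r(z-r).
\]
Note that $a,p\leq z$ and $z-r\geq\frac{z-1}2\geq r-1$. If $p\leq r$, then $\Phi\geq p(z-r)$ and (a) applies. If $a\leq r$, then $\Phi\geq a(z-r)$ and (b) applies. Otherwise $\Phi\geq r(z-1)/2\geq z(r-1)/2$ and (c) applies.

This suffices if $\eps=1$. If $\eps=0$, choose such an attachment $F$ with the fewest closed components, and suppose it has one, $C$. Suppose $x'\in Z\cap V(C)$ and $x\in Z\setminus V(C)$. By (a), one of the $r$ $F$-neighbors of $x'$ is adjacent to $x$. If $x$ is full, one of its $F$-neighbors is likewise adjacent to $x'$. Observation \ref{obs:merge} then contradicts the choice of $F$.

So $C$ contains all of $Z$ or none of it. In both cases no edge of $F^+$ leaves $V(C)$. Since $C$ has equally many vertices on each side, $V(C)$ is a union of closed components of $F^+$. As $F^+$ is good, $C$ contains every vertex, and $F$ is good.
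\end{proof}

\section{Optimal Polychromatic Colorings}\label{sec:colorings}

The colorings in this section are those of \cite[Section 11]{GH}. Partition the vertices into blocks $M_1,\dots,M_m$, and give an edge between $M_i$ and $M_j$ the color $\min(i,j)$, allowing $i=j$. Such a coloring is \emph{simply-ordered}.

Now suppose $|M_1|=\dots=|M_k|=q+1$. Orient the edges between these $k$ blocks so that in-degree and out-degree differ by at most one at every vertex, and recolor each of these edges with the index of the block containing its tail. The first $k$ blocks form the \emph{seed}. The coloring is \emph{quasi-simply-ordered} if $k\geq2$, and is unchanged if $k=1$.

\begin{lem}\label{lem:lower}
Let $m>k$ and $n\geq N_m+1-\eps$. Take a seed, take $|M_j|=N_{j-1}+q+\eps$ for $k<j<m$, and put the remaining vertices in $M_m$. The resulting coloring is $\sR(n,r,q)$-polychromatic if $\eps=1$, and $\sC(n,r,q)$-polychromatic if $\eps=0$.
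\end{lem}

\begin{proof}
Let $H\in\sR(n,r,q)$. For $i\leq k$, the graph $H$ contains a vertex of $M_i$. At most $\lceil(k-1)(q+1)/2\rceil\leq r-1$ edges at that vertex have a color other than $i$, so $H$ has color $i$.

Suppose $H$ misses a color $j>k$. All edges of $H$ at $M_j$ go to the $N_{j-1}$ vertices of earlier blocks, so $|M_j|-q\leq|M_j\cap V(H)|\leq N_{j-1}$. Since $|M_m|\geq N_{m-1}+q+1$, we must have $j<m$, $\eps=0$ and equality throughout. Then $H$ contains all of $M_m$, but no edge of $H$ leaves $M_1\cup\dots\cup M_j$. So $H$ is disconnected.
\end{proof}

\section{Main Lemmas and Proofs of Theorems \ref{thm:R} and \ref{thm:C}}\label{sec:proofs}

A \emph{blocker} is a set $B$ of edges of $K_n$ meeting every admissible subgraph. A \emph{cover} of $B$ is a set $L$ of vertices which meets every edge of $B$, and such that each vertex outside $L$ lies on at most $\frac{\ell+1}2-r$ edges of $B$. Since $K_\ell$ has an admissible factor, $|L|>q$.

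For $Q\subseteq L$ with $|Q|=q$, let $\Gamma(B,L,Q)$ be the bipartite graph with sides $Y=L\setminus Q$ and $K=V(K_n)\setminus L$ formed by the edges not in $B$. This graph $\Gamma$ is dense, and $\widehat\Gamma$ contains no edge of $B$. So $\widehat\Gamma$ has no admissible factor, and by Lemma \ref{lem:extend} $\Gamma$ has no good attachment.

\begin{lem}\label{lem:count}
Let $m>k$, and let $B_1,\dots,B_m$ be pairwise disjoint blockers with pairwise disjoint covers $L_1,\dots,L_m$. Then $\sum|L_i|\geq N_m$ and $n\geq N_m+1-\eps$.
\end{lem}

\begin{proof}
For $v\in L_i$, let $d(v)$ be the number of vertices $u\notin L_i$ with $uv\notin B_i$. An edge joining two different covers is counted by $d$ at one or both of its ends.

Call $i$ a \emph{seed index} if $L_i$ has $q+1$ vertices with $d(v)\leq r-1$. Suppose there are $h$ seed indices. Choose $q+1$ such vertices for each, and let $Z$ be the set of all $y=h(q+1)$ chosen vertices. If $j$ is not a seed index and $v\in L_j$, let $\mu(v)$ be the number of edges of $B_j$ from $v$ to $Z$. Each of these edges is counted by $d$ at its end in $Z$, so
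\begin{equation}\label{eq:seed}
\frac{y(y-q-1)}2+\sum_v\mu(v)\leq\sum_{u\in Z}d(u)\leq y(r-1).
\end{equation}
In particular $(h-1)(q+1)\leq2r-2$, so $h\leq k$.

\medskip\noindent\textit{Case 1: $h<k$.}
Number the other indices $1,\dots,g$, where $g=m-h\geq2$. For each of them, let $Q_i$ consist of $q$ vertices of $L_i$ with the smallest values of $d$. Apply Lemma \ref{lem:average} to $\Gamma(B_i,L_i,Q_i)$ and add $Q_i$ to the set obtained. This gives $T_i\subseteq L_i$, of size $t_i\geq q+r+\eps$, on which the average of $d$ is at most $t_i-q-\gamma$. Assume $t_1\leq\dots\leq t_g$. For $j\leq g$,
\begin{equation}\label{eq:weights}
\sum_{i\leq j}(t_i-q-\gamma)\ \geq\ \sum_{i\leq j}\frac1{t_i}\sum_{v\in T_i}d(v)\ \geq\ jy-y+\sum_{i<i'\leq j}t_i.
\end{equation}
To see the second inequality, note that each of the $t_it_{i'}$ edges between $T_i$ and $T_{i'}$ contributes at least $1/t_{i'}$. The edges to $Z$ contribute at least $jy-\sum\mu(v)/t_1$, which is at least $jy-y$ by \eqref{eq:seed}.

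Put $x_i=y+q+\gamma+t_1+\dots+t_i$ for $i\geq0$. Then \eqref{eq:weights} says that $x_j\geq x_0-y+\sum_{i=0}^{j-1}x_i$. With $\Lambda=2x_0+x_1-y$, induction gives $x_j\geq2^{j-2}\Lambda$ for $j\geq2$. For both values of $\eps$ we have $r+3\gamma\geq3$, so
\[
\Lambda=2y+3q+3\gamma+t_1\geq2(y+2q+1+\eps)+1-\eps.
\]
Since $2^{k-h-1}\geq k-h$,
\[
2^{k-h-1}(y+2q+1+\eps)\geq y+(k-h)(q+1)+q+\eps=z+q+\eps.
\]
Hence $x_g\geq2^{m-k}(z+q+\eps)+1-\eps$. As $\gamma\leq\eps$, we get $n\geq\sum|L_i|\geq x_g-q-\gamma\geq N_m+1-\eps$.

\medskip\noindent\textit{Case 2: $h=k$.}
Now $y=z\geq\max(2r-1,q+1)$, so \eqref{eq:seed} gives $\sum\mu(v)\leq zq'/2$, where $q'=\min(q,2r-2)$.

Fix an index $j$ that is not a seed index. For $v\in L_j$, let $d^*(v)$ be the number of vertices $u\notin L_j\cup Z$ with $uv\notin B_j$, and call $v$ \emph{weak} if $d(v)\leq3r-4$. List the weak vertices of $L_j$ in decreasing order of $\mu$, followed by the others in increasing order of $d^*$. Let $Q_j$ consist of the first $q$ vertices, and let $\Gamma=\Gamma(B_j,L_j,Q_j)$, with sides $Y$ and $K$.

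Form $\Gamma'$ by adding all missing edges from $Z$ to the vertices of $Y$ that are not weak. The ends of such an edge have degrees at least $\ell-r$ and $3r-3$ in $\widehat\Gamma$. By Lemma \ref{lem:closure}, applied to one edge at a time, $\widehat{\Gamma'}$ has no admissible factor. So $\Gamma'$ has no good attachment, by Lemma \ref{lem:extend}.

We check that $\Gamma'$ satisfies the hypotheses of Lemma \ref{lem:rewire}. Condition (a) holds by the choice of $Z$. By the choice of $Q_j$, any $a\geq1$ vertices of $Y$ miss at most
\[
\frac a{a+q}\cdot\frac{zq'}2
\]
edges to $Z$ in $\Gamma'$. Taking $a=1$ gives (b). For $a\leq2r-2$ we have $\frac{aq'}{a+q}\leq\frac{a+q'}4\leq r-1$, which gives (c). Therefore the dense graph $\Gamma_j^+$, in which $Z$ is joined to all of $Y$, has no good attachment.

Let $A_j$, $a_j$ and $X_j$ be given by Lemma \ref{lem:barrier} for $\Gamma_j^+$. The degree of $v\in Y$ in this graph is $z+d^*(v)$, and $z\geq2r-1$. Thus
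\begin{equation}\label{eq:star}
d^*(v)<a_j-r\quad(v\in A_j),\qquad d^*(v)\leq\max(a_j-r,\,3r-4)\quad(v\in Q_j).
\end{equation}
The second bound holds because a vertex of $Q_j$ is either weak or has no larger value of $d^*$ than any vertex of $A_j$. The first shows that $a_j>r$, so $Z\subseteq X_j$ and $a_j\geq z$.

Now number the non-seed indices so that $a_{k+1}\leq\dots\leq a_m$, and let $k<i<j$. In $\Gamma_j^+$, a vertex $v\in L_i$ has at most $d^*(v)$ non-neighbors in $L_j\setminus Q_j$, because an edge of $B_j$ is not in $B_i$. By \eqref{eq:star}, $A_i\subseteq X_j$. It follows that $a_j\geq z+a_i\geq4r-2$. So $a_j-r>3r-4$, and \eqref{eq:star} now gives $Q_i\subseteq X_j$ as well.

Put $n_j=z+\sum_{i=k+1}^j(a_i+q)$. We have shown that $n_{j-1}\leq|X_j|\leq a_j-\eps$, so $n_j\geq2n_{j-1}+q+\eps$. Hence $n_j\geq N_j$ for $k\leq j\leq m$, and $\sum|L_i|\geq N_m$. Finally, $\ell>2|X_m|\geq2N_{m-1}$, so $n\geq2N_{m-1}+q+1=N_m+1-\eps$.
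\end{proof}

It remains to find disjoint covers. This is the step that needs $n$ to be large.

\begin{lem}\label{lem:disjoint}
Let $n\geq32(q+r)$ and $m\geq k+5$. Then any $m$ pairwise disjoint, inclusion-minimal blockers $B_1,\dots,B_m$ have pairwise disjoint covers.
\end{lem}

\begin{proof}
Let $d_i(v)$ be the degree of $v$ in $B_i$. Put $\tau=\ell/2-r+1$ and $\theta=n-2\tau=q+2r-2$, so that $0<\theta<n/16$. If $uv\in B_i$, then by minimality some admissible $H$ meets $B_i$ only in $uv$. Lemma \ref{lem:closure}, applied to the complement of $B_i$ on $V(H)$, gives
\begin{equation}\label{eq:edge}
d_i(u)+d_i(v)\geq2(\ell-1)-(\ell+2r-4)=2\tau.
\end{equation}
Therefore $L_i=\{v:d_i(v)\geq\tau\}$ is a cover of $B_i$. We show that these covers are disjoint.

The sets $L_i'=\{v:d_i(v)\geq\tau+2\theta\}$ are pairwise disjoint, since $\tau+2\theta>n/2$. If $u\in L_i\setminus L_i'$, then $u$ has at least $\tau>2n/5$ neighbors in $B_i$. By \eqref{eq:edge}, each of them has $d_i>\tau-2\theta>n/3$. No vertex has $d_i>n/3$ for three values of $i$, so $L_i\neq L_i'$ for at most four indices.

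Suppose now that $v\in L_1\cap L_2$. Then $d_1(v),d_2(v)\leq n-\tau=\tau+\theta$, so $1$ and $2$ are among those four indices. At least $2\tau$ vertices are joined to $v$ in $B_1$ or $B_2$. By \eqref{eq:edge}, each has $d_1\geq\tau-\theta$ or $d_2\geq\tau-\theta$, and so lies in no $L_i'$ with $i\geq3$. Thus $k+1$ of the blockers have disjoint covers $L_i=L_i'$ of total size at most $n-2\tau=\theta$. By Lemma \ref{lem:count}, their total size is at least $N_{k+1}\geq2z+q>\theta$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:R} and \ref{thm:C}}
Let $m$ be the largest integer with $n\geq N_m+1-\eps$. Since $z+q\leq2(q+r)-1$, we have $N_{k+4}+1-\eps\leq32(q+r)$, so $m\geq k+4$. Lemma \ref{lem:lower} gives a polychromatic coloring with $m$ colors.

In a polychromatic coloring for any of the families in the two theorems, every color class is a blocker. A coloring with more than $m$ colors would therefore contain $m+1\geq k+5$ disjoint minimal blockers. Lemmas \ref{lem:disjoint} and \ref{lem:count} would give $n\geq N_{m+1}+1-\eps$, contrary to the choice of $m$.\qed

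\section{Proof of Theorem \ref{thm:small} on Small Values of $n$}\label{sec:small}

In (a) and (b) we have $n-q=r+1$, so both families consist of the copies of $K_{r+1}$.

(a) A perfect matching of $K_{2r}$ has an edge inside every set of $r+1$ vertices, so a $1$-factorization is a polychromatic coloring with $2r-1$ colors. Any $r-1$ edges can be avoided by omitting $r-1$ vertices, so each color needs at least $r$ edges and $2r-1$ is optimal. A quasi-simply-ordered coloring here consists of the seed alone, and $k=2$.

For (b) and (c), note that a simply-ordered polychromatic coloring has $|M_1|\geq q+1$, since otherwise some member of the family avoids $M_1$. In each case we find a member with all its edges of color $1$, so such a coloring has only one color. We then exhibit a polychromatic $2$-coloring.

(b) As $q+1\geq r+1$, the block $M_1$ contains a $K_{r+1}$. On the other hand $n\leq r^2$, so the vertices can be split into $r$ sets of size at most $r$. Color the edges within these sets blue and the others red. There is no monochromatic $K_{r+1}$.

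(c) Here $n-q=2q+1$. Take $x\in M_1$ and a connected $r$-regular bipartite graph avoiding $x$, with $q$ vertices on each side and one side inside $M_1$. Delete $r/2$ disjoint edges and join their ends to $x$. This gives a member of $\sC(n,r,q)$ with color $1$ only.

For two colors we use the standard coloring for odd cycles, as in \cite[Section 7]{GH}. Split the vertices into two sets of size at most $2q$, and color the edges within the sets blue and the others red. The blue components are too small to contain a member of the family. The red graph is bipartite, so its $r$-regular subgraphs have even order.\qed

\section{Polychromatic Ramsey Numbers}\label{sec:ramsey}

\subsection{Proof of Theorem \ref{thm:ramsey}}
Let $s+q^*$ be the claimed value, and take $\eps=1$ for the first statement and $\eps=0$ for the second. The bound on $s$ gives $q^*\geq2r$. For $q\geq2r-2$ we have $k=1$ and $z=q+1$, and the inequality $s+q\geq N_t+1-\eps$ reads
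\[
s-1\geq(2^t-2)(q+1)\quad(\eps=1),\qquad s-2\geq(2^t-2)\left(q+\tfrac12\right)\quad(\eps=0).
\]
In both cases it is equivalent to $q<q^*$. Lemma \ref{lem:lower} gives a polychromatic $t$-coloring on $s+q^*-1$ vertices, and hence, by restriction, on any smaller number of vertices that is at least $s$.

Since $t\geq6$, we have $s+q^*\geq63q^*-31\geq32(q^*+r)$. Theorem \ref{thm:R} or \ref{thm:C} therefore applies with $q=q^*$, and shows that there is no such coloring on $s+q^*$ vertices.\qed

\section{Conjectures}\label{sec:conj}

We have not determined the polychromatic numbers in general for $n<32(q+r)$. A formula for all $n$ seems out of reach: when $n-q=r+1$, a polychromatic $2$-coloring exists exactly when $n$ is less than the Ramsey number $R(r+1,r+1)$. All the examples in Theorem \ref{thm:small} have $n<3q+3$, which suggests the following corrected form of the conjectures of Goldwasser and Hansen.

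\begin{conj}
There is an absolute constant $c$ such that the formulas of Theorems \ref{thm:R} and \ref{thm:C} hold whenever $n\geq\max(3q+3,\,cr)$.
\end{conj}

Lemma \ref{lem:count} does not assume that $n$ is large. It already proves the conjectured bound, for $n\geq N_{k+1}+1-\eps$, for every coloring whose color classes contain blockers with disjoint covers.

\end{document}
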